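# A short proof of the Ievlev–Kriukov asymptotics for vector-valued Gaussian fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ievlev and Kriukov found the exact asymptotics of the probability that a locally additive Gaussian field enters a remote orthant. We give a short proof that never estimates the probability of two exceedances. One inequality, obtained by a Cameron–Martin shift, controls the sum over blocks and shows that the constant exists and is finite and positive.

The original statement needs two repairs, as we show by counterexamples. It omits a regularity condition that its proof uses. Its constant can also be wrong when some coordinates of the threshold are inactive. We prove the theorem under that regularity condition, for every threshold, with the correct constant.

## 1. The theorem

### Hypotheses

Let $X(t)$, $t\in[0,T]\subset\mathbb R^n$, be a centered continuous Gaussian field with values in $\mathbb R^d$. Put $R(t,s)=\mathbb E X(t)X(s)^\top$. Assume that $\Sigma(t)=R(t,t)$ is nonsingular, and write $\Sigma=\Sigma(0)$. Fix $b\in\mathbb R^d$ with at least one positive coordinate. We study
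$$P_u=\mathbb P\{\exists t\in[0,T]:X(t)>ub\},\qquad u\to\infty .$$
Vector inequalities, and scalings such as $u^{-2/\nu}h$, are coordinatewise.

Let $q(t)=\min_{x\ge b}x^\top\Sigma(t)^{-1}x$. Let $b(t)$ be the minimizer and $w(t)=\Sigma(t)^{-1}b(t)$. These functions are continuous, and the Kuhn–Tucker conditions give
$$w(t)\ge0,\qquad w_j(t)\,(b_j(t)-b_j)=0,\qquad q(t)=w(t)^\top b=w(t)^\top\Sigma(t)w(t).\tag{1}$$
Put $w=w(0)$ and
$$I=\{j:w_j>0\},\qquad J=\{j:w_j=0\},\qquad K=\{j\in J:b_j(0)=b_j\}.$$

Fix exponents $0<\alpha_i<2$ and $0<\beta_i'<\beta_i\le2\beta_i'$. Define
$$\nu_i=\min(\alpha_i,\beta_i),\qquad \mathcal I=\{i:\alpha_i<\beta_i\},\qquad p=|\mathcal I|,\qquad \mathcal F=\{i:\beta_i=2\beta_i'\},$$
$$m(t)=\sum_i t_i^{\beta_i},\qquad \rho(t)=\sum_i|t_i|^{\nu_i},\qquad \zeta=\sum_{i\in\mathcal I}\Big(\frac2{\alpha_i}-\frac2{\beta_i}\Big).$$
Given $d\times d$ matrices $A_{1,i},A_{2,i},A_{5,i},A_{6,i,j}$, set
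$$A_1(t)=\sum_iA_{1,i}t_i^{\beta_i'},\qquad A_2(t)=\sum_iA_{2,i}t_i^{\beta_i},\qquad A_6(t,s)=\sum_{i,j\in\mathcal F}A_{6,i,j}t_i^{\beta_i/2}s_j^{\beta_j/2},$$
$$V(h)=\sum_{i:\,\alpha_i\le\beta_i}|h_i|^{\alpha_i}\big(A_{5,i}1_{h_i\ge0}+A_{5,i}^\top1_{h_i<0}\big).$$

The hypotheses of Ievlev and Kriukov [IK] are as follows. All statements about [IK] refer to its arXiv text.

**(A1)** The function $q$ has its unique minimum at $0$.

**(A2)** As $t,s\to0$,
$$\begin{aligned}\Sigma-R(t,s)={}&A_1(t)+A_1(s)^\top+A_2(t)+A_2(s)^\top+V(t-s)+A_6(t,s)\\&+o\big(m(t)+m(s)+\rho(t-s)\big).\end{aligned}\tag{2}$$
Moreover:

- $A_{1,i}w=0$ for all $i$, and $b(t)-b(0)=o(\sum_i t_i^{\beta_i'})$;
- $w^\top A_{2,i}w>0$ for all $i$, and $w^\top A_{5,i}w>0$ for $i\in\mathcal I$;
- the matrix with blocks $D_{ij}=A_{6,i,j}+A_{1,i}\Sigma^{-1}A_{1,j}^\top$, $i,j\in\mathcal F$, is symmetric and positive semidefinite.

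**(A3)** $\mathbb E|X(t)-X(s)|^2\le C\sum_i|t_i-s_i|^{\gamma_i}$ for some $\gamma_i\in(0,2]$.

Expansion (2) is the form given in [IK, Remark 1], with the terms $|t_i-s_i|^{\alpha_i}$ for $\alpha_i>\beta_i$ absorbed into the remainder.

### Constants

Let $\bar h$ be $h$ with its $\mathcal I$-coordinates replaced by zero. We regard $\mathbb R^{\mathcal I}$ as the subspace $\{\bar h=0\}$ of $\mathbb R^n$. Put
$$a(t)=\sum_{i\in\mathcal F}A_{1,i}t_i^{\beta_i/2},\qquad D(t,s)=A_6(t,s)+a(t)\Sigma^{-1}a(s)^\top,$$
$$\Xi(t)=w^\top\big(2A_2(t)+D(t,t)\big)w .$$
By (A2), $\Xi\ge c\,m$ for some $c>0$.

Let $Y$ and $Z$ be independent centered continuous Gaussian fields on $\mathbb R^n_+$, with covariances $V(h)+V(-g)-V(h-g)$ and $D(\bar h,\bar g)$ respectively. For $z\in\mathbb R^d$ define
$$U_z(h)=Y(h)+Z(h)-V(h)w-A_2(\bar h)w-a(\bar h)\Sigma^{-1}z,$$
$$H_z(E)=\int_{\mathbb R^d}e^{\mathbf 1^\top x}\,\mathbb P\{\exists h\in E:\operatorname{diag}(w)U_z(h)>x\}\,dx,$$
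$$G_z=\int_{\mathbb R_+^{\mathcal I}}\exp\big(-\tfrac12\Xi(\lambda)-w^\top a(\lambda)\Sigma^{-1}z\big)\,d\lambda .$$
If $p=0$, integration over $\mathbb R_+^{\mathcal I}$ means evaluation at $0$.

With $E_{S,\Lambda}=[0,S]^{\mathcal I}\times[0,\Lambda]^{\mathcal I^c}$, the constants of [IK] are
$$G=G_0,\qquad \mathcal H=\lim_{\Lambda\to\infty}\lim_{S\to\infty}S^{-p}H_0(E_{S,\Lambda}).$$
Their Theorem 1 asserts that (A1)–(A3) imply $\mathcal H,G\in(0,\infty)$ and
$$P_u\sim\mathcal H\,G\,\psi_u,\qquad\text{where }\psi_u=u^\zeta\,\mathbb P\{X(0)>ub\}.\tag{3}$$

### The missing hypothesis

Taken literally, this assertion is false even for $d=n=1$ (Example 1 below). We replace (A3) by the following condition.

**(B)** For some $\theta\in(0,1]$ and all $t,s$ near $0$,
$$\mathbb E|X(t)-X(s)|^2\le C\rho(t-s)^\theta\big(m(t)+m(s)+\rho(t-s)\big)^{1-\theta}.$$

Condition (B) holds whenever (A3) holds with $\gamma\ge\nu$, as it does in both applications in [IK].

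It also asks for no more than the proof in [IK] uses. That proof applies a local Pickands lemma to the windows $u^{-2/\nu}(k+[0,1]^n)$ covering $u^{-2/\beta}[0,1]^n$. Hypothesis B3 of that lemma, which is not verified there, says that within each window
$$u^2\,\mathbb E|X(t)-X(s)|^2\le C\sum_i|u^{2/\nu_i}(t_i-s_i)|^{\gamma_i}.$$
This implies (B). Given $t\ne s$, choose $u^{-2}=m(t)+m(s)+\rho(t-s)$. The segment from $t$ to $s$ splits into at most $n+1$ pieces, each inside one window, and the triangle inequality applies.

### Result

Let $N\sim\mathcal N(0,\Sigma)$ and $N^\circ=N-\mathbb E[N\mid N_I]$. Let $\eta$ have the law of $N^\circ$ given $N^\circ_K>0$. There is no conditioning if $K=\varnothing$.

**Theorem.** *Assume (A1), (A2) and (B).*

*(a) Suppose that $(A_{1,i}\Sigma^{-1})_{IJ}=0$ for all $i\in\mathcal F$. This is automatic if $w>0$ or $\mathcal F=\varnothing$. Then the limits defining $\mathcal H$ exist, $\mathcal H,G\in(0,\infty)$, and (3) holds.*

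*(b) In all cases $P_u\sim\mathcal C\psi_u$, where*
$$\mathcal C=\lim_{\Lambda\to\infty}\lim_{S\to\infty}S^{-p}\,\mathbb E\big[G_\eta H_\eta(E_{S,\Lambda})\big]\tag{4}$$
*exists and lies in $(0,\infty)$.*

Part (a) follows from (b). Indeed, $\eta_I=0$ and $w_J=0$, so the condition in (a) gives $\operatorname{diag}(w)a(\cdot)\Sigma^{-1}\eta=0$. Hence $G_\eta=G_0$ and $H_\eta=H_0$. Also $G_0\in(0,\infty)$, because $\Xi\ge c\,m$. Without the condition in (a), formula (3) can fail (Example 2).

### Earlier proofs and what is new

The double-sum method of Pickands and Piterbarg [P] was extended to vector-valued processes by Dębicki, Hashorva and Wang [DHW]. The proof in [IK] builds on that extension and is the only one I know for the present theorem. Later work treats stationary vector fields [DHM] and path functionals of one-parameter processes without the terms $A_1,A_6$ [INS]. It also uses double-exceedance estimates. For scalar stationary processes, Albin and Choi [AC] gave a short direct proof.

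The simplification here is to compare blocks through the maximizer of the scalar field $w^\top X$ on a lattice. This replaces a second exceedance by a single linear inequality, which can be carried through the estimate for one window.

The resulting Lemma 2 does the work of the following parts of [IK]:

- the vector Piterbarg inequality, the integral estimate and the log-layer bound;
- the double-sum bound and the separate treatment of adjacent blocks;
- the subadditivity argument and the three lemmas on positivity of the constant.

No inverse covariance matrix is expanded. Part (b) and the counterexamples also appear to be new.

Exponential tilting is a known tool for Gaussian extremes [NSY, DY]. Marking a cluster by its maximum is the anchoring idea of extreme value theory; see [H]. Lemma 3 is a version of the local lemma of [P, DHW], and we prove it in full.

### Tools

Besides basic weak convergence theory, we use three textbook facts about continuous centered Gaussian fields on compact sets.

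- **Cameron–Martin.** If $\xi$ is a linear combination of values of $X$ and $f\ge0$, then $\mathbb Ef(X)=e^{-\mathbb E\xi^2/2}\,\mathbb E\big[e^{-\xi}f(X+\mathbb E[\xi X])\big]$.
- **Concentration** [BLM, §§5.4–5.5]. Let $M$ be the supremum of a real field whose variances are at most $v$. Then $\mathbb EM<\infty$ and $\log\mathbb Ee^{\kappa M}\le\kappa\,\mathbb EM+\kappa^2v/2$ for $\kappa\ge0$. Consequently $\mathbb P\{M>\mathbb EM+x\}\le e^{-x^2/(2v)}$ for $x\ge0$.
- **Dudley's bound** [AT, §1.3]. Consider fields on a fixed box with $\xi(0)=0$ and $\mathbb E|\xi(h)-\xi(g)|^2\le\kappa\rho(h-g)^\theta$. They satisfy $\mathbb E\sup|\xi|\le C\sqrt\kappa$. For fixed $\kappa$ they form a tight family.

## 2. Covariance calculations

Put $\hat t=(t_i^{\beta_i/2})_i$, so that $m(t)=|\hat t|^2$. The map $x\mapsto x^{\beta_i/2}$ is Hölder of order $\min(1,\beta_i/2)$ on $[0,1]$. Therefore, as $t,\tau\to0$,
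$$|\hat t-\hat\tau|^2\le C\rho(t-\tau),\qquad (\hat t_i-\hat\tau_i)^2=o(\rho(t-\tau))\quad\text{for }i\in\mathcal I.\tag{5}$$
Write
$$r=m(\tau)+\rho(t-\tau),\qquad \mu(t,\tau)=(\Sigma(\tau)-R(t,\tau))\,w(\tau).$$
By (5), $m(t)\le Cr$.

**Lemma 1.** *As $t,s,\tau\to0$,*
$$w(\tau)=w+\Sigma^{-1}a(\tau)^\top w+o\big(\sqrt{m(\tau)}\big),\tag{6}$$
$$q(\tau)=q(0)+\Xi(\tau)+o(m(\tau)),\tag{7}$$
$$\Sigma(\tau)-R(t,\tau)=a(t)-a(\tau)+o(\sqrt r),\tag{8}$$
$$\mu(t,\tau)=\big[V(t-\tau)+A_2(t)-A_2(\tau)+D(t,\tau)-D(\tau,\tau)\big]w+o(r),\tag{9}$$
$$\begin{aligned}&\operatorname{Cov}\big(X(t)-X(\tau),\,X(s)-X(\tau)\big)=V(t-\tau)+V(\tau-s)-V(t-s)\\&\qquad-\sum_{i,j\in\mathcal F}A_{6,i,j}(\hat t_i-\hat\tau_i)(\hat s_j-\hat\tau_j)+o\big(r+\rho(s-\tau)\big).\end{aligned}\tag{10}$$
*Moreover $D(\bar h,\cdot)=0$ for every $h$. In particular $Z=0$.*

*Proof.* Note that $A_1(t)=a(t)+o(\sqrt{m(t)})$ and $A_1(t)w=0$. Formula (6) follows from (A2) and the identity
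$$\Sigma(\tau)(w(\tau)-w)=b(\tau)-b(0)+(\Sigma-\Sigma(\tau))w .$$

For small $\tau$, continuity and (1) give $b_j(\tau)=b_j$ for $j\in I$, and $w_j(\tau)=0$ whenever $b_j(0)>b_j$. Hence, as observed in [IK],
$$q(\tau)-q(0)=w(\tau)^\top b(0)-w^\top b(\tau)=w^\top(\Sigma-\Sigma(\tau))\,w(\tau).$$
Inserting (2) and (6) gives (7).

Subtracting two instances of (2) gives
$$\Sigma(\tau)-R(t,\tau)=A_1(t)-A_1(\tau)+V(t-\tau)+A_2(t)-A_2(\tau)+A_6(t,\tau)-A_6(\tau,\tau)+o(r).$$
This implies (8), and multiplying it by (6) gives (9). Combining four instances of (2) gives (10).

For the last claim, use (8) and (10) with $\tau=0$. They show that the conditional covariance of $X(t)$ and $X(s)$ given $X(0)$ is
$$V(t)+V(-s)-V(t-s)-D(t,s)+o(\rho(t)+\rho(s)).$$
Fix $i\in\mathcal F\setminus\mathcal I$ and $v\in\mathbb R^d$, and put $\delta=v^\top D_{ii}v\ge0$. Rescaling along the $i$-th axis shows that, for some constant $\kappa$, the kernel
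$$\kappa\,\frac{x^{\beta_i}+y^{\beta_i}-|x-y|^{\beta_i}}{(xy)^{\beta_i/2}}-\delta,\qquad x,y>0,$$
is positive semidefinite.

The fraction equals $2$ on the diagonal. It tends to $0$ as $x/y\to0$, because $\beta_i\le\alpha_i<2$. Sum the kernel over all pairs from $k$ points whose successive ratios tend to infinity. This gives $2\kappa k-\delta k^2\ge0$ for every $k$, so $\delta=0$. Thus $D_{ii}=0$, and positive semidefiniteness forces $D_{ij}=0$ for all $j$. ∎

## 3. One window

Fix a compact box $E\subset\mathbb R_+^n$ with lower corner $0$. We allow $E=\{0\}$. For a base point $\tau$, put
$$t_h=\tau+u^{-2/\nu}h,\qquad \Omega(\tau,E)=\{\exists h\in E:X(t_h)>ub\},\qquad \pi_u=u^{-|I|}e^{-u^2q(0)/2}.$$

**Lemma 2.** *There are $C,c,\delta>0$, depending on $E$, with the following property. If $u>1/\delta$ and $\tau,\sigma\in[0,2\delta]^n$ satisfy $\bar\sigma=\bar\tau$, then*
$$\mathbb P\big\{\Omega(\tau,E),\ w^\top X(\sigma)\ge w^\top X(\tau)\big\}\le C\pi_u\exp\big(-cu^2m(\tau)-cu^2\rho(\sigma-\tau)\big).$$

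Taking $\sigma=\tau$ gives a bound on $\mathbb P(\Omega(\tau,E))$ itself.

*Proof.* Put $L=u^2m(\tau)$ and $L'=u^2\rho(\sigma-\tau)$. In this proof, $o(1)$ denotes quantities that tend to zero uniformly as $\delta\to0$.

*Shift.* Define
$$\Delta(t)=u(X(t)-X(\tau))-u^2\mu(t,\tau),\qquad x=-uX(\tau)-u^2(b(\tau)-b).$$
Apply the Cameron–Martin formula with $\xi=uw(\tau)^\top X(\tau)$. By (1), $\xi=-w(\tau)^\top x$ and $\mathbb E\xi^2=u^2q(\tau)$. The shift turns $u(X(t)-ub)$ into $\Delta(t)-x$. So the probability in the lemma equals
$$e^{-u^2q(\tau)/2}\,\mathbb E\big[e^{w(\tau)^\top x};\ \exists h\in E:\Delta(t_h)>x,\ \ w^\top\Delta(\sigma)\ge0\big].\tag{11}$$

*Regression.* For small $\delta$ we have $x_I=-uX_I(\tau)$. This vector is centered and has density at most $Cu^{-|I|}$. Write
$$\Delta(t)=\Delta^\circ(t)+M(t)x_I,\qquad M(t)=-\operatorname{Cov}\big(X(t)-X(\tau),X_I(\tau)\big)\big(\Sigma(\tau)_{II}\big)^{-1}.$$
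The field $\Delta^\circ$ is independent of $x_I$ and vanishes at $\tau$. It has the same mean as $\Delta$, and its increments have no larger variances. By continuity of $R$, both $M(t_h)$ and $M(\sigma)$ are $o(1)$.

Let $W=\sup_{h\in E}|\Delta^\circ(t_h)|$. If $\Delta(t_h)>x$ for some $h$, then every coordinate of $x$ is at most $W+o(1)|x_I|$. Recall that $w(\tau)\ge0$ and that its $I$-coordinates stay bounded away from zero. On this event, therefore,
$$w(\tau)^\top x=\sum_jw_j(\tau)\,(2x_j^+-|x_j|)\le C_1W-2c_1|x_I|\tag{12}$$
with fixed constants $C_1,c_1>0$.

For $\varepsilon\in(0,1]$, the indicator of $\{w^\top\Delta(\sigma)\ge0\}$ is at most $\exp(\varepsilon w^\top\Delta^\circ(\sigma)+c_1|x_I|)$. Also $\mathbb Ee^{-c_1|x_I|}\le Cu^{-|I|}$. By independence, Cauchy–Schwarz and (7), expression (11) is at most
$$C\pi_u\,e^{-c_2L}\,\big(\mathbb Ee^{2C_1W}\big)^{1/2}\,\big(\mathbb Ee^{2\varepsilon w^\top\Delta^\circ(\sigma)}\big)^{1/2},\qquad c_2>0.\tag{13}$$

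*The first expectation.* By (5), (9) and (10), the mean of $\Delta^\circ(t_h)$ has norm at most $C\sqrt{1+L}+o(1)L$, and its covariance has norm at most $C+o(1)L$. By (B),
$$u^2\,\mathbb E|X(t_h)-X(t_g)|^2\le C(1+L)\,\rho(h-g)^\theta .\tag{14}$$
So, by Dudley's bound, the centered part of $\Delta^\circ(t_\cdot)$ has expected supremum norm at most $C\sqrt{1+L}$. Apply concentration to its scalar products with unit vectors. This gives
$$\log\mathbb Ee^{2C_1W}\le C\sqrt{1+L}+o(1)L.\tag{15}$$

*The second expectation.* The vector $\sigma-\tau$ is supported on $\mathcal I$. By (5), (9) and (A2), the Gaussian variable $w^\top\Delta^\circ(\sigma)$ has mean
$$-u^2w^\top V(\sigma-\tau)w+o(1)(L+L')\le-c_3L'+o(1)(L+L'),\qquad c_3>0.$$
By (5) and (10), its variance is at most $CL'+o(1)L$. For a small fixed $\varepsilon$ we obtain
$$\log\mathbb Ee^{2\varepsilon w^\top\Delta^\circ(\sigma)}\le-\varepsilon c_3L'+o(1)(L+L').$$

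Insert both bounds into (13) and take $\delta$ small. ∎

The same representation gives the exact limit.

**Lemma 3.** *There is $c_0>0$, independent of $E$, with the following property. If $\tau=\tau(u)\in\mathbb R_+^{\mathcal I}$ and $u^{2/\beta}\tau\to\lambda$, then*
$$\frac{\mathbb P(\Omega(\tau,E))}{c_0\pi_u}\longrightarrow F(\lambda,E):=e^{-\Xi(\lambda)/2}\,\mathbb E\big[e^{-w^\top a(\lambda)\Sigma^{-1}\eta}H_\eta(E)\big].$$
*In particular $\mathbb P\{X(0)>ub\}\sim c_0\pi_u$, since $F(0,\{0\})=1$.*

*Proof.* We use (11) with $\sigma=\tau$. Now $r=O(u^{-2})$ on the window. By (5), $u(\widehat{t_h}-\hat\tau)\to\widehat{\bar h}$. Lemma 1, including $D(\bar h,\cdot)=0$, gives uniformly on $E$
$$\mathbb E\Delta(t_h)\to-V(h)w-A_2(\bar h)w,\qquad \operatorname{Cov}(\Delta(t_h),X(\tau))\to-a(\bar h),$$
$$\operatorname{Cov}(\Delta(t_h),\Delta(t_g))\to V(h)+V(-g)-V(h-g)+a(\bar h)\Sigma^{-1}a(\bar g)^\top .$$
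Thus the finite-dimensional laws of $(X(\tau),\Delta(t_\cdot))$ converge to those of $(N,U_N)$, with $Y$ independent of $N$. This also shows that the kernel defining $Y$ is a covariance.

Let $N_u=X(\tau)-\mathbb E[X(\tau)\mid x_I]$. The pair $(N_u,\Delta^\circ(t_\cdot))$ is independent of $x_I$. It is tight in $\mathbb R^d\times C(E,\mathbb R^d)$, by (14) and the uniform convergence of the means. Since $U_z$ is affine in $z$, the pair converges in law to $(N^\circ,U_{N^\circ})$. Along any sequence $u\to\infty$, Skorokhod's theorem lets us assume almost sure convergence.

Condition on $x_I=y$ in (11). The density of $x_I$, multiplied by $u^{|I|}$, is bounded and tends to $\varphi_0$, the density of $N_I$ at $0$. For fixed $y$ we have $X(\tau)\to N^\circ$ and $\Delta(t_\cdot)\to U_{N^\circ}$. We examine the weight and the constraints in turn.

- By (6),
$$w(\tau)^\top x=w_I^\top y-u(w(\tau)-w)^\top X(\tau)\to w_I^\top y-w^\top a(\lambda)\Sigma^{-1}N^\circ .$$
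- For $j\in J\setminus K$, we have $x_j\to-\infty$. For $j\in K$, (A2) gives $u(b_j(\tau)-b_j)\to0$, so $x_j/u\to-N_j^\circ$, which is almost surely nonzero. Hence the constraints indexed by $J$ eventually reduce to $N_K^\circ>0$.
- The indicator of $\{\exists h:\Delta(t_h)_I>y\}$ converges to that of $\{\exists h:U_{N^\circ}(h)_I>y\}$, unless $\max_h\min_{j\in I}(U_{N^\circ}(h)_j-y_j)=0$. The exceptional $y$ form a null set, because each line parallel to $\mathbf 1$ contains only one of them.

By (12), the integrand is at most $Ce^{C_1W-2c_1|y|}$. By (15), $\mathbb Ee^{2C_1W}$ is bounded. Uniform integrability with respect to the finite measure $\mathbb P\otimes e^{-c_1|y|}dy$ therefore lets us pass to the limit. Together with (7), this shows that $\mathbb P(\Omega(\tau,E))/\pi_u$ tends to
$$\varphi_0\,e^{-\Xi(\lambda)/2}\,\mathbb E\Big[1_{N^\circ_K>0}\;e^{-w^\top a(\lambda)\Sigma^{-1}N^\circ}\int_{\mathbb R^I}e^{w_I^\top y}\,1\{\exists h\in E:U_{N^\circ}(h)_I>y\}\,dy\Big].$$

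Change variables to $w_jy_j$, $j\in I$. In the definition of $H_z$, each coordinate in $J$ contributes the factor $\int_{-\infty}^0e^x\,dx=1$. The lemma follows with $c_0=\varphi_0\,\mathbb P\{N^\circ_K>0\}/\prod_{j\in I}w_j$. ∎

## 4. Proof of the theorem

We use the following substitute for Bonferroni's inequality. Let a finite set be partitioned into blocks $Q_l$. To each of its elements $j$ attach an event $\omega_j$ and a real random variable $\xi_j$. Put $\Omega_l=\bigcup_{j\in Q_l}\omega_j$. Then
$$0\le\sum_l\mathbb P(\Omega_l)-\mathbb P\Big(\bigcup_l\Omega_l\Big)\le\sum_l\sum_{j\in Q_l}\sum_{k\notin Q_l}\mathbb P\{\omega_j,\ \xi_k\ge\xi_j\}.\tag{16}$$
To see this, fix an outcome and an index $k$ maximizing $\xi_k$. Among the blocks whose event $\Omega_l$ occurs, at most one contains $k$. Each of the others is counted on the right.

**Step 1: localization.** The scalar field $w(t)^\top X(t)/q(t)$ has variance $1/q(t)$. By (1), it exceeds $u$ whenever $X(t)>ub$. By (A1) and concentration, for every $\delta>0$,
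$$\mathbb P\{\exists t\in[0,T]\setminus[0,\delta]^n:X(t)>ub\}=o(\pi_u)=o(\psi_u).\tag{17}$$
From now on, $\delta$ is small enough for Lemma 2 to apply to the finitely many boxes in use.

**Step 2: Riemann sums.** Put $\tau_k=u^{-2/\nu}k$. For an integer $S\ge1$, let $l$ range over the points of $S\mathbb Z_+^{\mathcal I}$ with $\tau_l\in[0,\delta]^n$.

The points $u^{2/\beta}\tau_l$ form a grid with cell volume $S^pu^{-\zeta}$. Its mesh tends to zero and its cells exhaust $\mathbb R_+^{\mathcal I}$. View $\mathbb P(\Omega(\tau_l,E))/(c_0\pi_u)$ as a step function of $\lambda$ on these cells. It converges pointwise to $F(\lambda,E)$ by Lemma 3. It is bounded by $C'e^{-c'm(\lambda)}$ by Lemma 2. Dominated convergence gives
$$\frac1{\psi_u}\sum_l\mathbb P(\Omega(\tau_l,E))\to S^{-p}\int F(\lambda,E)\,d\lambda=S^{-p}\,\mathbb E[G_\eta H_\eta(E)]<\infty .\tag{18}$$
In the same way,
$$u^{-\zeta}\sum_le^{-cu^2m(\tau_l)}\to S^{-p}\int_{\mathbb R_+^{\mathcal I}}e^{-cm(\lambda)}\,d\lambda.\tag{19}$$

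**Step 3: the limit in $S$.** Fix $\Lambda>0$. Let $P_u(\Lambda)$ be the probability that $X(t)>ub$ for some $t\in[0,T]$ with $t_i\le\Lambda u^{-2/\beta_i}$ for all $i\notin\mathcal I$. Apply (16) with
$$Q_l=l+\{0,\dots,S-1\}^{\mathcal I},\qquad \omega_j=\Omega(\tau_j,E_{1,\Lambda}),\qquad \xi_j=w^\top X(\tau_j).$$
Then $\Omega_l=\Omega(\tau_l,E_{S,\Lambda})$. By (17), $\mathbb P(\bigcup_l\Omega_l)=P_u(\Lambda)+o(\psi_u)$.

For each $z\in\mathbb Z^{\mathcal I}$, at most $|z|_1S^{p-1}$ points $j\in Q_l$ have $j+z\notin Q_l$. Also $m(\tau_j)\ge m(\tau_l)$ for $j\in Q_l$. By Lemma 2, the right side of (16) is at most
$$C\pi_u\sum_le^{-cu^2m(\tau_l)}\;S^{p-1}\sum_{z\in\mathbb Z^{\mathcal I}}|z|_1e^{-c\rho(z)},$$
where $C$ and $c$ do not depend on $S$. Put $c_{S,\Lambda}=S^{-p}\,\mathbb E[G_\eta H_\eta(E_{S,\Lambda})]$. Then (18) and (19) give
$$\limsup_{u\to\infty}\Big|\frac{P_u(\Lambda)}{\psi_u}-c_{S,\Lambda}\Big|\le\frac{C_\Lambda}S .$$

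So the upper and lower limits of $P_u(\Lambda)/\psi_u$ are finite, and both lie within $C_\Lambda/S$ of $c_{S,\Lambda}$ for every $S$. It follows that both limits in
$$c_\Lambda:=\lim_{u\to\infty}\frac{P_u(\Lambda)}{\psi_u}=\lim_{S\to\infty}c_{S,\Lambda}$$
exist, agree and are finite. Since $H_z(E_{S,\Lambda})$ increases with $S$, the restriction to integer $S$ can be dropped.

**Step 4: the limit in $\Lambda$.** Cover the part of $[0,\delta]^n$ not counted in $P_u(\Lambda)$ by the windows $\tau_k+u^{-2/\nu}[0,1]^n$. Here $k\in\mathbb Z_+^n$, $\tau_k\in[0,\delta]^n$, and $k_i>\Lambda-1$ for some $i\notin\mathcal I$. We have $u^2m(\tau_k)=u^2m(\tau_{k-\bar k})+m(\bar k)$. So Lemma 2, (17), and (19) with $S=1$ give
$$0\le\limsup_{u\to\infty}\frac{P_u-P_u(\Lambda)}{\psi_u}\le C\sum_{k\in\mathbb Z_+^{\mathcal I^c},\ |k|_\infty>\Lambda-1}e^{-cm(k)} .$$
The right side tends to $0$ as $\Lambda\to\infty$. As in Step 3, the limits $\lim_uP_u/\psi_u$ and $\lim_\Lambda c_\Lambda$ exist, agree and are finite. Their common value is the constant $\mathcal C$ of (4).

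**Step 5: positivity.** Apply (16) to the singletons $Q_l=\{l\}$, with $\omega_l=\Omega(\tau_l,\{0\})$ and $\xi_l=w^\top X(\tau_l)$. Since $H_z(\{0\})=1$, Lemma 2, (18) and (19) give
$$\mathcal C\ge S^{-p}\Big(\mathbb EG_\eta-C\sum_{z\in\mathbb Z^{\mathcal I}\setminus\{0\}}e^{-c\rho(Sz)}\Big),$$
with $C$ and $c$ independent of $S$. The right side is positive for large $S$. This proves (b), and hence (a). ∎

## 5. Both repairs are necessary

These examples are not used in the proof.

**Example 1: (A1)–(A3) do not imply (3).** Take $d=n=1$, $b=1$ and $T=1/3$. Let $B$ be a Brownian motion and put $\xi(x)=B(x+1)-B(x)$. Let $N$ be an independent standard normal variable. Define $X(0)=N$ and
$$X(t)=(1-t)N+g(t)\,\xi(1/t),\qquad g(t)=\sqrt t\,\big(\log(1/t)\big)^{-1/4}.$$

Since $g(t)^2\le t$, the variance is less than $1$ for $t>0$, so (A1) holds. Since $g(t)^2=o(t)$, we have $1-R(t,s)=t+s+o(t+s)$. So (A2) holds with $\beta=1$, $\beta'=3/4$, $\alpha=3/2$, $A_{2,1}=1$ and all other coefficients zero.

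The function $g^2$ is Lipschitz, so $(g(t)-g(s))^2\le C|t-s|$. For $0<s<t$,
$$g(s)^2\,\mathbb E\big(\xi(1/t)-\xi(1/s)\big)^2\le2s\min\Big(1,\frac{t-s}{ts}\Big)\le2\sqrt{t-s}.$$
Hence (A3) holds with $\gamma=1/2$, and $X$ is continuous by Kolmogorov's criterion. Here $\zeta=0$ and $G=\mathcal H=1$, so (3) would say $P_u\sim\mathbb P\{N>u\}$.

However, the variables $\xi(k)$, for integers $k\in[u^2,2u^2]$, are independent standard normals. With probability tending to $1$, one of them exceeds $\sqrt{\log u}$. For that $k$, on the event $\{N>0\}$,
$$X(1/k)\ge(1-u^{-2})N+c\,(\log u)^{1/4}/u .$$
By independence, $P_u\ge(1-o(1))\,\mathbb P\{N>u-c'(\log u)^{1/4}/u\}$. Therefore $P_u/\mathbb P\{N>u\}\to\infty$.

**Example 2: the condition in part (a) cannot be dropped.** Take $d=3$, $n=1$, $T=1/2$ and $b=(1,1,-1)^\top$. With independent standard normals $N_1,N_2,N_3$, let
$$X(t)=\big((1-t)N_1+\sqrt t\,N_3,\ \ (1-t)N_2-\sqrt t\,N_3,\ \ N_3\big)^\top .$$
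Then $\Sigma$ is the identity, $w=(1,1,0)^\top$ and $\Sigma(t)w=(1-t)^2w$. Hence $b(t)=w$ and $q(t)=2(1-t)^{-2}$.

Put $v=(1,-1,0)^\top$. Expansion (2) holds with $\beta=1$, $\beta'=1/2$, $\alpha=3/2$ and
$$A_{1,1}=-ve_3^\top,\qquad A_{2,1}=\operatorname{diag}(1,1,0),\qquad A_{5,1}=0,\qquad A_{6,1,1}=-vv^\top .$$
Thus $D=0$, and (A1)–(A3) and (B) all hold. The constant in (3) is $\mathcal HG=1$.

By part (b), the true constant is
$$\mathcal C=\int_{\mathbb R^2}e^{x_1+x_2}\,\mathbb P\big\{\exists h\ge0:\ -h+\sqrt h\,N_3>x_1,\ \ -h-\sqrt h\,N_3>x_2\big\}\,dx .$$
The negative quadrant already contributes $1$, by taking $h=0$. Whenever $N_3\ne0$, a small $h>0$ adds an open set outside that quadrant. Hence $\mathcal C>1$.
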